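# Long-range wave operators on the lattice without stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Nakamura's theorem on the existence of modified wave operators for discrete Schrödinger operators with long-range potentials. The only derivative bound it needs on the Hamilton–Jacobi phase, beyond the location of its gradient, is that the Hessian is $O(t)$. A single Taylor expansion then replaces both the stationary and the non-stationary phase method. In a separate section we extend the theorem to every $C^2$ solution of the Hamilton–Jacobi equation with the correct leading term, with no assumption on its derivatives.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. For $u\in\ell^2(\mathbb Z^d)$ put
$$Fu(\xi)=(2\pi)^{-d/2}\sum_n e^{-in\cdot\xi}u[n],\qquad a(D)=F^*a(\xi)F .$$
We consider
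$$H=H_0+V,\qquad H_0=p(D),\qquad v=\nabla p,$$
where $p$ is a real trigonometric polynomial and $V$ is a real function on $\mathbb Z^d$.

Let $I$ be a bounded interval such that $v\neq0$ on $p^{-1}(\bar I)$. The endpoints of $I$ have null preimages, so we may take $I$ open. Put
$$\Omega=p^{-1}(I),\qquad E=E_I(H_0)=1_\Omega(D).$$
Nakamura's operator $H_0u[n]=-\frac12\sum_{|m-n|=1}u[m]$ is the case $p=-\sum_j\cos\xi_j$. For this symbol, with either sign, the condition on $I$ holds whenever $I\Subset[-d,d]\setminus\{-d,-d+2,\dots,d\}$.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\tilde\partial_jV[n]=V[n]-V[n-e_j]$. We assume $V\in S^{-\mu}(\mathbb Z^d)$ for some $\mu>0$, that is,
$$|\tilde\partial^\alpha V[n]|\le C_\alpha\langle n\rangle^{-\mu-|\alpha|}\quad\text{for all }\alpha .$$
The class $S^{-\mu}(\mathbb R^d)$ is defined in the same way with derivatives. These classes grow as $\mu$ decreases, so we assume $\mu<1$. This affects only the exponents in error bounds, not the phases or the wave operators.

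**Theorem A** (Nakamura [N]).

**(a)** *$V$ has a real extension in $S^{-\mu}(\mathbb R^d)$. Fix any such extension and denote it again by $V$.*

**(b)** *For every sufficiently large $R$, the method of characteristics with initial data $\Phi_\pm(0,\cdot)=\pm Rp$ gives smooth solutions of*
$$\partial_t\Phi_\pm(t,\xi)=p(\xi)+V(\nabla_\xi\Phi_\pm(t,\xi)),\qquad \pm t\ge0,\ \xi\in\Omega, \tag{1}$$
*and $|\Phi_\pm-tp|\le C\langle t\rangle^{1-\mu}$.*

**(c)** *The limits*
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-i\Phi_\pm(t,D)}E$$
*exist and satisfy*
$$\|W_\pm u\|=\|Eu\|,\qquad HW_\pm=W_\pm H_0,\qquad \operatorname{Ran}W_\pm\subset\mathcal H_{ac}(H).$$

The phases in (b) are those of [N, §4], and (c) is [N, Theorem 1.1].

That theorem can also be read as a statement about *every* solution of (1) with $\Phi_\pm-tp=O(|t|^{1-\mu})$. The proof in [N] does not cover this reading, because it uses derivative bounds established only for the constructed phase. We prove it too.

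**Theorem B.** *Conclusion (c) holds for every real $C^2$ solution $\Phi_\pm$ of (1), defined for large $\pm t$, such that $\Phi_\pm-tp=o(|t|)$ locally uniformly on $\Omega$.*

### 1.2. Previous proofs

Modified wave operators were introduced by Dollard [D], and exact Hamilton–Jacobi phases by Hörmander [H]. Nakamura's proof follows [H] and has two parts.

- The classical part uses an escape estimate for the flow, asymptotic momenta, and bounds on derivatives of the flow of all orders. The last two are quoted from the Euclidean theory.
- The quantum part removes the set $\det\nabla^2p=0$ and localizes so that $\nabla_\xi\Phi_\pm$ is invertible. It then combines a stationary phase expansion with non-stationary phase estimates.

Tadano [T1, T2] proved existence and also completeness for time-independent (Isozaki–Kitada) modifiers. The existence proof in [T1] again uses stationary phase and assumes $\det\nabla^2p\ne0$ almost everywhere. The paper [T2] treats general lattices without that assumption, using Mourre theory, pseudodifference calculus and Kato smoothness. Completeness is not part of Nakamura's theorem and is not treated here. For the time-dependent theory on $\mathbb R^d$, see Dereziński–Gérard [DG] and the recent wave packet construction of Yoneyama [Y].

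### 1.3. What is new

The first contribution is the proof of Theorem A, all of which is in Section 2. It rests on two observations.

1. For every *real* vector $h$, multiplication by $e^{ih\cdot n}$ on the lattice is exactly translation by $h$ on the torus. So Taylor's formula lets us replace the position $n$ by the gradient of the phase, given only an upper bound on the Hessian (Lemma 2).
2. If a moving cutoff is inserted in Cook's argument, the same lemma controls the cutoff errors. No rapid decay estimate is needed, and hence no bound on higher derivatives of the phase or the flow.

The proof uses no asymptotics of oscillatory integrals, no symbolic calculus, no nondegeneracy of $\nabla^2p$, and no result from scattering theory.

The individual tools are classical. The time-dependent cutoff of the potential is due to Kitada–Yajima [KY] and is also used in [DG, T1]. Comparing functions of position with functions of momentum directly, as operators, goes back on $\mathbb R^d$ at least to Alsholm–Kato [AK]; see also [DG]. Fourier decomposition is a standard device in such estimates. The interpolation in §2.1 is Nakamura's, reproved for completeness.

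The second contribution is Theorem B, which to my knowledge is new. It is proved in Section 3 and is not used in Section 2.

**Conventions.** We treat only $t\to+\infty$. The other case follows by applying the result to $(-p,-V,-I)$ and replacing $t$ by $-t$. Functions on $\mathbb T^d$ are identified with periodic functions on $\mathbb R^d$. Matrix norms are operator norms, and $\nabla$ never includes the time derivative.

## 2. Proof of Theorem A

### 2.1. The extension

Mollifying the indicator function of $[-\pi,\pi]^d$ gives a real even $g\in C_c^\infty((-2\pi,2\pi)^d)$ whose $2\pi\mathbb Z^d$-translates sum to $1$. Put
$$K_\alpha(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}g(\xi)\prod_j\Big(\frac{i\xi_j}{1-e^{-i\xi_j}}\Big)^{\alpha_j}d\xi .$$
The product is smooth on $(-2\pi,2\pi)^d$, so $K_\alpha$ is a Schwartz function. Moreover $K_0$ is real, $K_0(n)=\delta_{n0}$, and $\partial^\alpha K_0=\tilde\partial^\alpha K_\alpha$.

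Hence $V(x)=\sum_nV[n]K_0(x-n)$ is a real extension. Summation by parts gives
$$\partial^\alpha V(x)=\sum_n(\tilde\partial^\alpha V)[n]\,K_\alpha(x-n)=O(\langle x\rangle^{-\mu-|\alpha|}),$$
because $\langle n\rangle^{-s}\le C_s\langle x\rangle^{-s}\langle x-n\rangle^s$ for $s\geq 0$. This proves (a). From now on $V$ is any real extension in $S^{-\mu}(\mathbb R^d)$.

### 2.2. The phase

The compact set $v(\bar\Omega)$ does not contain $0$. Choose $\theta,\chi\in C_c^\infty(\mathbb R^d\setminus\{0\};[0,1])$ with $\theta=1$ near $v(\bar\Omega)$ and $\chi=1$ near $\operatorname{supp}\theta$. For $t\ge1$ put
$$V_t(x)=\chi(x/t)V(x)=t^{-\mu}f_t(x/t),\qquad f_t(y)=t^\mu\chi(y)V(ty).$$
The functions $f_t$ are supported in a fixed compact set, and each of their derivatives is bounded uniformly in $t$. In particular,
$$|\partial^\alpha V_t(x)|\le C_\alpha t^{-\mu-|\alpha|}\qquad(x\in\mathbb R^d). \tag{2}$$

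**Lemma 1.** *For every sufficiently large $R$ there is a smooth real function $\Psi$ on $[R,\infty)\times\mathbb T^d$ such that*
$$\partial_t\Psi=p+V_t(\nabla\Psi),\qquad \Psi(R,\cdot)=Rp,\qquad|\nabla^2\Psi|\le Ct, \tag{3}$$
$$\theta(\nabla\Psi(t,\xi)/t)=1\quad\text{for }\xi\in\Omega. \tag{4}$$

*Proof.* For $\eta\in\mathbb R^d$ solve
$$\dot x=v(\xi),\qquad\dot\xi=-\nabla V_t(x),\qquad x(R)=Rv(\eta),\qquad\xi(R)=\eta .$$
The vector field is smooth and bounded, so the solution is smooth and exists for all $t\ge R$. The matrices $X=\partial x/\partial\eta$ and $\Xi=\partial\xi/\partial\eta$ satisfy
$$\dot X=\nabla^2p(\xi)\,\Xi,\qquad\dot\Xi=-\nabla^2V_t(x)\,X,\qquad X(R)=R\nabla^2p(\eta),\qquad\Xi(R)=1.$$
Let $a=\sup|\nabla^2p|$ and $b(t)=\max_{R\le s\le t}|\Xi(s)|$. Then $|X(t)|\le at\,b(t)$, so by (2)
$$|\Xi(t)-1|\le C\,b(t)\int_R^\infty s^{-1-\mu}ds\le\tfrac13b(t)$$
for large $R$. Hence $b\le1+b/3$, and therefore
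$$b\le\tfrac32,\qquad|\Xi-1|\le\tfrac12,\qquad|X\Xi^{-1}|\le3at .$$
By the contraction principle and the inverse function theorem, $\eta\mapsto\xi(t,\eta)$ is a diffeomorphism of $\mathbb R^d$. It commutes with translations by $2\pi\mathbb Z^d$, while $x$ is periodic in $\eta$. So the formula
$$\Psi(t,\xi(t,\eta))=Rp(\eta)+\int_R^t\big(p(\xi)+V_s(x)+x\cdot\dot\xi\big)\,ds \tag{5}$$
defines a smooth function on $[R,\infty)\times\mathbb T^d$.

By the equations of motion, the $\eta_j$-derivative of the integrand is $\frac d{ds}(x\cdot\partial_{\eta_j}\xi)$. At $s=R$ we have $x\cdot\partial_{\eta_j}\xi=R\,\partial_jp(\eta)$. Thus the $\eta_j$-derivative of (5) is $x\cdot\partial_{\eta_j}\xi$, which gives
$$\nabla\Psi(t,\xi(t,\eta))=x(t,\eta),\qquad\nabla^2\Psi=X\Xi^{-1}.$$
Differentiating (5) in $t$ now gives the equation in (3).

By (2), $\xi$ varies by at most $CR^{-\mu}$ along a trajectory. Also
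$$\frac{x(s)}s=\frac1s\Big(Rv(\eta)+\int_R^sv(\xi(\tau))\,d\tau\Big)$$
is an average of values of $v$ along that trajectory. Hence $|x(s)/s-v(\xi(t))|\le CR^{-\mu}$ for all $s,t\ge R$, with $C$ independent of $R$. For large $R$, a trajectory with $\xi(t)\in\Omega$ therefore has $\theta(x(s)/s)=1$ for all $s\ge R$. Taking $s=t$ gives (4). ∎

The last paragraph shows that $V_s=V$ near $x(s)$ along every trajectory that meets $\Omega$. These trajectories are thus characteristics of (1), and by (5)
$$\Phi_+(t,\xi)=\Psi(t+R,\xi),\qquad t\ge0,\ \xi\in\Omega, \tag{6}$$
is exactly the characteristic solution of (1) with initial value $Rp$. By (2) and (3),
$$|\partial_t\Psi-p|\le Ct^{-\mu}. \tag{7}$$
Integrating (7) proves (b).

### 2.3. The main estimate

Fix $u$ with $\varphi=Fu\in C_c^\infty(\Omega)$, and put $u_t=e^{-i\Psi(t,D)}u$. Constants may now depend on $u$. A function of $n$ denotes the corresponding multiplication operator on $\ell^2(\mathbb Z^d)$.

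**Lemma 2.** *Let $f\in C_c^\infty(\mathbb R^d)$, written as $f(y)=\int e^{ik\cdot y}\hat f(k)\,dk$. Then, with $C$ independent of $f$ and $t\ge R$,*
$$\big\|f(n/t)u_t-f(\nabla\Psi(t,D)/t)u_t\big\|\le\frac Ct\int(|k|+|k|^2)\,|\hat f(k)|\,dk .$$

*Proof.* For every $h\in\mathbb R^d$,
$$\begin{aligned}
F(e^{ih\cdot n}u_t)(\xi)&=e^{-i\Psi(t,\xi-h)}\,\varphi(\xi-h),\\
F(e^{ih\cdot\nabla\Psi(t,D)}u_t)(\xi)&=e^{-i(\Psi(t,\xi)-h\cdot\nabla\Psi(t,\xi))}\,\varphi(\xi).
\end{aligned}$$
The amplitudes differ by at most $C|h|$. By Taylor's formula and (3), the phases differ by at most $Ct|h|^2$. Since the torus has finite volume,
$$\|e^{ih\cdot n}u_t-e^{ih\cdot\nabla\Psi(t,D)}u_t\|\le C(|h|+t|h|^2).$$
Put $h=k/t$ and integrate against $\hat f(k)\,dk$. ∎

We apply the lemma twice. Taking $f=\theta$ and using (4), we get
$$\|(1-\theta(n/t))u_t\|\le Ct^{-1}. \tag{8}$$
Taking $f=f_t$, whose Fourier transforms decay rapidly and uniformly in $t$, we get
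$$\|(V_t(n)-V_t(\nabla\Psi(t,D)))u_t\|\le Ct^{-1-\mu}. \tag{9}$$

### 2.4. Cook's argument

Write $\chi_t=\chi(n/t)$ and $\theta_t=\theta(n/t)$. By (3),
$$e^{-itH}\frac d{dt}\big(e^{itH}\chi_tu_t\big)=i\chi_t\big(V_t(n)-V_t(\nabla\Psi(t,D))\big)u_t+Q_tu_t, \tag{10}$$
where
$$Q_t=\partial_t\chi_t+i[H_0,\chi_t]+i(1-\chi_t)V_t(n).$$
The operator $H_0$ is a finite linear combination of lattice shifts. So the three terms of $Q_t$ have norms $O(t^{-1})$, $O(t^{-1})$ and $O(t^{-\mu})$.

Since $\chi=1$ near $\operatorname{supp}\theta$, for large $t$ we also have
$$(\partial_t\chi_t)\theta_t=0,\qquad(1-\chi_t)\theta_t=0,\qquad[H_0,\chi_t]\theta_t=(1-\chi_t)H_0\theta_t=0 .$$
Thus $Q_t=Q_t(1-\theta_t)$, and (8) gives $\|Q_tu_t\|\le Ct^{-1-\mu}$. Together with (9), this shows that (10) is integrable in norm. Hence $e^{itH}\chi_tu_t$ converges.

By (8), $(1-\chi_t)u_t=(1-\chi_t)(1-\theta_t)u_t\to0$, so $e^{itH}u_t$ converges too. The vectors $u$ under consideration are dense in $\operatorname{Ran}E$, and the operators $e^{itH}e^{-i\Psi(t,D)}$ are unitary. Therefore
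$$W=\operatorname*{s-lim}_{t\to\infty}e^{itH}e^{-i\Psi(t,D)}E$$
exists, and $\|Wu\|=\|Eu\|$ for all $u\in\ell^2(\mathbb Z^d)$.

For fixed $s$, (7) shows that $\Psi(t+s,\cdot)-\Psi(t,\cdot)\to sp$ uniformly. Hence
$$e^{isH}W=\operatorname*{s-lim}_{t\to\infty}e^{i(t+s)H}e^{-i\Psi(t+s,D)}E\,e^{i(\Psi(t+s,D)-\Psi(t,D))}=We^{isH_0}.$$
It follows that $HW=WH_0$, and that for every Borel set $Z\subset\mathbb R$,
$$1_Z(H)W=W1_Z(H_0)=W\,1_{\Omega\cap p^{-1}(Z)}(D).$$
If $Z$ is null, so is $\Omega\cap p^{-1}(Z)$, because $\nabla p\ne0$ on $\Omega$. Thus $\operatorname{Ran}W\subset\mathcal H_{ac}(H)$.

Finally, by (6), $W_+=e^{-iRH}W$ exists and has the same three properties. This proves Theorem A. ∎

## 3. Arbitrary solutions: proof of Theorem B

Let $\Phi=\Phi_+$ be as in Theorem B and put $w=\Phi-\Psi$. For large $t$, both $\Phi$ and $\Psi$ solve (1) on $\Omega$, and $w=o(t)$ locally uniformly.

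It suffices to show that $w(t,\xi)$ has a finite limit $w_\infty(\xi)$ for almost every $\xi\in\Omega$. By dominated convergence, the wave operator for $\Phi$ then exists and equals $WG$, where $G=(1_\Omega e^{-iw_\infty})(D)$. Since $G$ commutes with $H_0$ and is unitary on $\operatorname{Ran}E$, all of (c) follows.

The claim is local. Fix $\xi_0\in\Omega$ and write $v(\xi_0)=c\omega$ with $c>0$ and $|\omega|=1$. By (2) and (3),
$$\partial_t\nabla\Psi=v+\nabla^2\Psi\,\nabla V_t(\nabla\Psi)=v+O(t^{-\mu}),$$
so $\nabla\Psi/t\to v$ uniformly. Choose a small closed ball $B'\subset\Omega$ centred at $\xi_0$ and a large $t_1$ such that
$$|\nabla\Psi(t,\xi)-ct\omega|\le ct/10\qquad(t\ge t_1,\ \xi\in B'). \tag{11}$$
Let $B$ be the concentric closed ball of half the radius. We prove convergence almost everywhere in $B$.

**Step 1: a one-sided gradient bound.** We show that, after increasing $t_1$, there is $L\ge0$ with
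$$h\cdot\nabla w(t,\xi)\le L\qquad(t\ge t_1,\ \xi\in B,\ |h-\omega|\le\tfrac12). \tag{12}$$

Put $y_0=\nabla w(t,\xi)$. If $\omega\cdot y_0\le-|y_0|/2$, then $h\cdot y_0\le0$ and there is nothing to prove.

Otherwise solve $\dot\zeta=-\nabla V(\nabla\Phi(s,\zeta))$ backwards from $\zeta(t)=\xi$, and put $y(s)=\nabla w(s,\zeta(s))$. Differentiating (1) in $\xi$, for both $\Phi$ and $\Psi$, gives
$$\dot y=\nabla^2\Psi\,\big(\nabla V(\nabla\Psi+y)-\nabla V(\nabla\Psi)\big).$$
As long as $s\ge t_1$ and
$$\zeta(s)\in B',\qquad|y(s)-y_0|\le|y_0|/10, \tag{13}$$
we have $\omega\cdot y\ge-\frac23|y|$. Then $|cs\omega+\lambda y|^2\ge\frac59c^2s^2$ for all $\lambda\ge0$, and (11) gives $|\nabla\Psi+\lambda y|\ge cs/2$. The decay of $V$ and the Hessian bound in (3) now yield
$$|\dot\zeta|\le Cs^{-1-\mu},\qquad|\dot y|\le Cs^{-1-\mu}|y_0| .$$
The constant $C$ is independent of $(t,\xi)$ and does not change when $t_1$ is increased.

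Take $t_1$ so large that $C\int_{t_1}^\infty s^{-1-\mu}ds$ is smaller than both $1/10$ and the radius of $B$. By continuity, (13) then persists down to $s=t_1$. Hence $|y_0|\le2\max_{B'}|\nabla w(t_1,\cdot)|$, which proves (12).

**Step 2: convergent upper and lower bounds.** We use penalization, as in the theory of viscosity solutions [CL]. Fix an even integer $N>1/\mu$. For $\xi$ in the interior of $B$, put
$$M(t,\xi)=\max_{\zeta\in B}\big(w(t,\zeta)-t|\zeta-\xi|^N\big),\qquad m(t,\xi)=\min_{\zeta\in B}\big(w(t,\zeta)+t|\zeta-\xi|^N\big).$$
Then $m\le w\le M$.

Let $\zeta$ attain either extremum, and let $r=|\zeta-\xi|$. Since $tr^N\le2\max_B|w(t,\cdot)|=o(t)$, we have $r\to0$. So for large $t$ the point $\zeta$ is interior, and
$$|\nabla w(t,\zeta)|=Ntr^{N-1}\le ct/4 .$$
By (1) and (11), at $(t,\zeta)$ we have
$$|\partial_tw|=|V(\nabla\Psi+\nabla w)-V(\nabla\Psi)|\le Ct^{-\mu}r^{N-1}\le r^N+(Ct^{-\mu})^N.$$

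The function $M(\cdot,\xi)$ is locally Lipschitz. At a time $t$ where it is differentiable, $\partial_tM=\partial_tw(t,\zeta)-r^N$ for any maximizer $\zeta$. This is because $s\mapsto M(s,\xi)-w(s,\zeta)+sr^N$ has a minimum at $s=t$. The same argument applies to $m$. Hence, for almost every large $t$,
$$\partial_tM\le Ct^{-N\mu},\qquad\partial_tm\ge-Ct^{-N\mu}.$$
Since $N\mu>1$, the function $M$ has a limit $M_\infty(\xi)\in[-\infty,\infty)$, and $m$ has a limit $m_\infty(\xi)\in(-\infty,\infty]$. Both limits are finite because $m\le M$.

**Step 3: the two limits agree almost everywhere.** Let $\xi$ and $\xi+\sigma\omega$ be interior points of $B$, with $\sigma>0$. Let $\zeta_t$ attain $m(t,\xi)$ and let $\zeta_t'$ attain $M(t,\xi+\sigma\omega)$. Then $(\zeta_t'-\zeta_t)/\sigma\to\omega$. For large $t$, integrating (12) along the segment from $\zeta_t$ to $\zeta'_t$ gives
$$M(t,\xi+\sigma\omega)\le w(t,\zeta_t')\le w(t,\zeta_t)+L\sigma\le m(t,\xi)+L\sigma .$$
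Thus $M_\infty(\xi+\sigma\omega)\le m_\infty(\xi)+L\sigma$.

Consequently, along any line parallel to $\omega$, the open intervals
$$\big(m_\infty(\xi+\sigma\omega)-L\sigma,\ M_\infty(\xi+\sigma\omega)-L\sigma\big)$$
are pairwise disjoint as $\sigma$ varies. Only countably many of them can be nonempty. Where the interval is empty, $w$ has a finite limit, since $m\le w\le M$.

The set of interior points of $B$ where $w$ has no finite limit is Borel, and it meets each line parallel to $\omega$ in a countable set. By Fubini's theorem it is null. Countably many such open balls cover $\Omega$, so Theorem B follows. ∎
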